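\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Relative quasim\"obius maps and uniform domains]
{On relative quasim\"obius maps and uniform domains in real Banach spaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform domain, relative quasim\"obius map, CQH homeomorphism,
distance ratio metric, cross ratio}

\begin{abstract}
Let $f:D\to D'$ be an $(M,C)$-CQH homeomorphism between proper domains of
real Banach spaces, and let $D$ be uniform. It is known that $D'$ is uniform
exactly when $f$ has a homeomorphic extension to the closures which is
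quasim\"obius relative to $\partial D$. V\"ais\"al\"a proved that this
condition is necessary and asked whether it is sufficient, and Huang, Li,
Vuorinen and Wang proved that it is. We give a short proof of their result
that starts from the definitions. The main point is that a relative
quasim\"obius map distorts the distance ratio metric at most linearly, which
follows from the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Uniform domains can be recognized by comparing the quasihyperbolic metric
with the distance ratio metric. This goes back to Gehring and Osgood
\cite{GO} in $\mathbb R^n$. It remains true in Banach spaces, where
V\"ais\"al\"a \cite{V2,V3} built his theory of free quasiconformality on the
quasihyperbolic metric. We use this comparison to give a short solution of
one of the problems of that theory. Terms not defined in this section are
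explained in Section~\ref{sec-2}.

The letters $E$ and $E'$ stand for real Banach spaces of dimension at least
$2$, and $|\cdot|$ for either norm. For a domain $D\subsetneq E$ and
$z\in D$, we put $d_D(z)=\operatorname{dist}(z,E\setminus D)$. We write
$\ell(\alpha)$ for the length of an arc $\alpha$, and $\alpha[x,z]$ for its
subarc from $x$ to $z$.

\begin{defin}\label{def-unif}
Let $c\ge1$. A rectifiable arc $\alpha\subset D$ with endpoints $x,y$ is a
\emph{double $c$-cone arc} if
\begin{enumerate}
\item $\min\{\ell(\alpha[x,z]),\ell(\alpha[z,y])\}\le c\,d_D(z)$ for every
$z\in\alpha$, and
\item $\ell(\alpha)\le c\,|x-y|$.
\end{enumerate}
The domain $D$ is \emph{$c$-uniform} if any two of its points are the
endpoints of such an arc.
\end{defin}

V\"ais\"al\"a \cite[Theorem 7.18]{V2} showed that a freely quasiconformal map
of a uniform domain has a uniform image precisely when it is quasim\"obius
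(QM). For the larger class of coarsely quasihyperbolic (CQH) maps he obtained
one half of the corresponding statement, and he asked for the other half.

\begin{Thm}[{\cite[Theorem 7.9]{V2}}]\label{ThmA}
Every $(M,C)$-CQH homeomorphism between $c$-uniform domains $D\subsetneq E$
and $D'\subsetneq E'$ extends to a homeomorphism
$\overline D\to\overline{D'}$ which is $\eta$-QM rel $\partial D$, where
$\eta$ depends only on $M$, $C$ and $c$.
\end{Thm}

\begin{prob}[{\cite[7.19]{V2}}]\label{prob}
If a CQH map of a uniform domain has such an extension, must its image be
uniform?
\end{prob}

Huang, Li, Vuorinen and Wang gave a positive answer. Together with
Theorem~\ref{ThmA}, it yields the result that we prove here.

\begin{thm}[{\cite[Theorem 1.1]{HLVW}}]\label{thm1.1}
Let $f:D\to D'$ be an $(M,C)$-CQH homeomorphism between domains
$D\subsetneq E$ and $D'\subsetneq E'$, where $D$ is $c$-uniform. The
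following are equivalent:
\begin{enumerate}
\item $D'$ is $c_1$-uniform;
\item $f$ extends to a homeomorphism
$\overline f:\overline D\to\overline{D'}$ which is $\eta$-QM rel
$\partial D$.
\end{enumerate}
Here $c_1$ and $\eta$ depend only on each other and on $c$, $M$ and $C$.
\end{thm}

The implication $(1)\Rightarrow(2)$ is Theorem~\ref{ThmA}, and we quote it,
as is done in \cite{HLVW}. The issue is $(2)\Rightarrow(1)$. The proof in
\cite{HLVW} normalizes $f$ by inversions, pulls neargeodesics of $D'$ back to
solid arcs of $D$, and verifies Definition~\ref{def-unif} by a series of
indirect arguments. Zhou and Rasila \cite{ZR} found a second proof. They
relate the min-max property, $\delta$-uniformity and diameter uniformity,
show that $D'$ is diameter uniform and natural, and prove that these two
properties imply uniformity. Zhou and Ponnusamy \cite{ZP} treat a weaker
hypothesis, in which $\overline f$ is quasim\"obius only on $\partial D$, by
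means of V\"ais\"al\"a's characterization of uniform domains through Gromov
hyperbolicity. We do not consider that extension.

Our proof uses none of these tools. We show in Lemma~\ref{lem-key} that
$(2)$ alone gives the estimate
\[
j_D(x,y)\le 2K\,j_{D'}(f(x),f(y))+K+\log 8,\qquad K=K(\eta),
\]
for the distance ratio metrics. To obtain it, we fix two boundary points,
factor one cross ratio into equal cross ratios of moderate size, and
multiply their images. The uniformity of $D'$ is then immediate from the
criterion of Gehring and Osgood.

Several of the ingredients have precedents. A bound of this kind with an
unspecified function in place of the linear one is due to V\"ais\"al\"a
\cite[Lemma 2.14]{V3}, but the criterion requires control of its growth. Our
comparison of $j_D$ with cross ratios is a version of the inequalities
between $j_D$ and the Apollonian metric in $\mathbb R^n$; see Beardon
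\cite{Be} and Seittenranta \cite[Theorems 3.4 and 3.11]{Se}. Subdivision is
the idea behind the theorem of Tukia and V\"ais\"al\"a
\cite[Corollary 3.12]{TV} that quasisymmetric maps of connected spaces have
power-type control. The work closest to ours is that of Li, Vuorinen and
Zhou \cite{LVZ}. They combine these two facts with inversions to get a linear
estimate for maps that are quasim\"obius on a whole domain of $\mathbb R^n$,
and they deduce uniformity by the chain of inequalities used in
Subsection~\ref{sub-final}. That chain also appears, for Banach spaces, in
\cite{ZLR}. What we add is that the subdivision can be made with the two
boundary points held fixed, so that the relative condition suffices.

Section~\ref{sec-2} gives the definitions and a brief proof of the
Gehring--Osgood criterion, so that $(2)\Rightarrow(1)$ depends on no quoted
result. A reader who knows the criterion can pass to Section~\ref{sec-3},
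where Theorem~\ref{thm1.1} is proved.

\section{Preliminaries}\label{sec-2}

\subsection{Two metrics and CQH homeomorphisms}
The \emph{quasihyperbolic metric} and the \emph{distance ratio metric} of a
domain $G\subsetneq E$ are
\[
k_G(x,y)=\inf_\alpha\int_\alpha\frac{|dz|}{d_G(z)},\qquad
j_G(x,y)=\log\Big(1+\frac{|x-y|}{\min\{d_G(x),d_G(y)\}}\Big).
\]
Here $\alpha$ runs over the rectifiable arcs from $x$ to $y$ in $G$, and the
integral is called the \emph{quasihyperbolic length} of $\alpha$.

\begin{defin}
Let $M\ge1$ and $C\ge0$. A homeomorphism $f:D\to D'$ is \emph{$(M,C)$-CQH} if
for all $x,y\in D$,
\[
\frac{k_D(x,y)-C}{M}\le k_{D'}(f(x),f(y))\le M\,k_D(x,y)+C.
\]
\end{defin}

\subsection{Relative quasim\"obius maps}
As in \cite{V2,HLVW}, closures and boundaries are taken in
$E\cup\{\infty\}$. Thus $\infty\in\partial D$ when $D$ is unbounded. A
quadruple $Q=(x_1,x_2,x_3,x_4)$ of distinct points has the \emph{cross ratio}
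\[
\tau(Q)=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_1-x_3|\,|x_2-x_4|}.
\]
Factors containing $\infty$ are omitted. Accordingly, we set $|z-\infty|=1$
for every finite point $z$.

\begin{defin}
Let $\eta$ be a homeomorphism of $[0,\infty)$ onto itself. A homeomorphism
$g:\overline D\to\overline{D'}$ is \emph{$\eta$-QM rel $\partial D$} if
$\tau(gQ)\le\eta(\tau(Q))$ for every quadruple $Q=(x_1,x_2,x_3,x_4)$ of
distinct points of $\overline D$ with $\{x_1,x_4\}\subset\partial D$ or
$\{x_2,x_3\}\subset\partial D$.
\end{defin}

\subsection{The Gehring--Osgood criterion}
The following lemma is known; see \cite{GO} for $\mathbb R^n$ and
\cite[Theorem 6.16]{V2} for Banach spaces. The proof below is a variant of
the argument of \cite{GO}, with geodesics replaced by the short arcs of
\cite{VG}.

\begin{lem}\label{lem-GO}
Let $G\subsetneq E$ be a domain.
\begin{enumerate}
\item If $G$ is $c$-uniform, then $k_G\le 6c\,(j_G+\log c)$.
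\item If $k_G\le a\,j_G+b$ with $a\ge1$ and $b\ge0$, then $G$ is
$c_1$-uniform, where $c_1$ depends only on $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d_G$, let $x,y\in G$ be distinct, and put $r=|x-y|$.

(1) Join $x$ to $y$ by a double $c$-cone arc $\alpha$. If $z\in\alpha$ and
$s=\ell(\alpha[x,z])\le\ell(\alpha)/2$, then
$d(x)+s\le d(z)+2s\le3c\,d(z)$. So the first half of $\alpha$ has
quasihyperbolic length at most
\[
3c\int_0^{cr/2}\frac{ds}{d(x)+s}\le 3c\,\big(j_G(x,y)+\log c\big).
\]
The same bound holds for the second half.

(2) If $\max\{d(x),d(y)\}\ge2r$, the segment $[x,y]$ is a double $1$-cone
arc. So let $d(x),d(y)<2r$. Take an arc $\gamma$ from $x$ to $y$ of
quasihyperbolic length $L\le k_G(x,y)+1$. Parametrize it on $[0,L]$ by
quasihyperbolic length, and put $\delta(t)=d(\gamma(t))$. Then
$\ell(\gamma|_{[s,t]})=\int_s^t\delta$. Since $d$ is $1$-Lipschitz, it
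follows that $\log\delta$ is $1$-Lipschitz.

For $s\le t$ we have $L-1\le k_G(x,y)\le s+k_G(\gamma(s),\gamma(t))+L-t$, and
therefore
\begin{equation}\label{eq-short}
t-s\le a\log\Big(1+\frac{|\gamma(s)-\gamma(t)|}
{\min\{\delta(s),\delta(t)\}}\Big)+b+1.
\end{equation}
Let $R=\max_{[s,t]}\delta\,/\min\{\delta(s),\delta(t)\}\ge1$. The argument of
the logarithm is at most $R(1+t-s)\le 2aR\,e^{(t-s)/(2a)}$. Hence
\begin{equation}\label{eq-growth}
t-s\le 2a\log R+T,\qquad\text{where } T=2a\log(2a)+2b+2.
\end{equation}

Let $\delta$ attain its maximum at $t_0$, and fix $t\le t_0$. Put
$m=\max_{[0,t]}\delta$, and let $t_1$ be the first point of $[t,t_0]$ with
$\delta(t_1)=m$. Then $\delta\le m$ on $[0,t_1]$, so \eqref{eq-growth} on
$[s,t_1]$ reads
\[
\delta(s)\le m\,e^{(T+s-t_1)/(2a)}\qquad(0\le s\le t_1).
\]
Choosing $s\le t$ with $\delta(s)=m$, we get $t_1-t\le T$, and so
$m\le e^T\delta(t)$. Integrating over $s$, we then get
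\[
\ell(\gamma|_{[0,t]})\le 2a\,e^{T/(2a)}m\le c_0\,\delta(t),
\qquad\text{where } c_0=2a\,e^{2T}.
\]
By symmetry, $\ell(\gamma|_{[t,L]})\le c_0\,\delta(t)$ for $t\ge t_0$. This
is condition (1) of Definition~\ref{def-unif}.

In particular, $\ell(\gamma)\le2c_0\,\delta(t_0)$, and it remains to bound
$\delta(t_0)/r$. If $\delta(t_0)>2r$, choose $s<t_0<t$ with
$\delta(s)=\delta(t)=2r$. The estimates just proved give
$|\gamma(s)-\gamma(t)|\le(4c_0+1)r$. By \eqref{eq-short},
$t-s\le T_1:=a\log(2c_0+2)+b+1$. Thus $\delta(t_0)\le2e^{T_1}r$ in every
case, and $\gamma$ is a double $c_1$-cone arc with $c_1=4c_0e^{T_1}$.
\end{proof}

\section{The proof of Theorem \ref{thm1.1}}\label{sec-3}

\noindent\textbf{Basic assumption.}\quad
Let $D\subsetneq E$ and $D'\subsetneq E'$ be domains, and let $f:D\to D'$ be
a homeomorphism satisfying condition $(2)$ of Theorem~\ref{thm1.1}. We
abbreviate $\overline f(z)$ to $z'$. Note that $\overline f$ maps
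$\partial D$ onto $\partial D'$. Since $\eta(t)\to0$ as $t\to0$, we can fix
$K=K(\eta)\ge1$ with
\[
\eta(e^{-K})\le e^{-1}.
\]

\subsection{A distortion lemma}

\begin{lem}\label{lem-key}
For all $x,y\in D$, we have $j_D(x,y)\le 2K\,j_{D'}(x',y')+K+\log8$.
\end{lem}

\begin{proof}
We may assume that $x\ne y$ and $d_D(y)\le d_D(x)$. Choose a finite point
$p\in\partial D$ with $|y-p|\le2d_D(y)$. Let $q$ be a point of $\partial D$
on the ray $\{x+t(x-y):t>0\}$, or let $q=\infty$ if this ray lies in $D$. In
both cases $q\in\partial D$ and $|x-q|\le|y-q|$. Define
\[
u(z)=\log\frac{|z-p|}{|z-q|}\quad(z\in D),\qquad \Delta=u(x)-u(y).
\]
Since $d_D(y)\le|x-p|$, we have $d_D(y)+|x-y|\le3d_D(y)+|x-p|\le4|x-p|$.
Hence
\begin{equation}\label{eq-lower}
e^{j_D(x,y)}\le\frac{4|x-p|}{d_D(y)}\le 8\,\frac{|x-p|}{|y-p|}
\le 8e^{\Delta}.
\end{equation}
If $\Delta<K$, we are done. Otherwise $p\ne q$ and
$n=\lfloor\Delta/K\rfloor\ge1$.

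The function $u$ is continuous and $D$ is connected. So there are points
$y=z_0,z_1,\dots,z_n=x$ in $D$ with $u(z_i)-u(z_{i-1})=\Delta/n$ for
$1\le i\le n$. Each quadruple $(p,z_{i-1},z_i,q)$ consists of distinct
points, has its first and last points on $\partial D$, and has cross ratio
$e^{-\Delta/n}\le e^{-K}$. By the choice of $K$,
\[
\frac{|z_{i-1}'-p'|\,|z_i'-q'|}{|z_i'-p'|\,|z_{i-1}'-q'|}\le e^{-1}
\qquad(1\le i\le n).
\]
The product of these $n$ inequalities telescopes, and we obtain
\[
e^n\le\frac{|x'-p'|}{|y'-p'|}\cdot\frac{|y'-q'|}{|x'-q'|}.
\]
Since $p',q'\in\partial D'$, each of the two quotients is at most
$e^{j_{D'}(x',y')}$, by the triangle inequality. (A quotient containing
$\infty$ equals $1$.) Thus $n\le2j_{D'}(x',y')$, and
\[
\Delta<K(n+1)\le2K\,j_{D'}(x',y')+K.
\]
The lemma now follows from \eqref{eq-lower}.
\end{proof}

\subsection{The proof of Theorem \ref{thm1.1}}\label{sub-final}
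If $(1)$ holds, then both domains are $\max\{c,c_1\}$-uniform, and
Theorem~\ref{ThmA} gives $(2)$.

Suppose that $(2)$ holds, and let $x',y'\in D'$. The CQH property,
Lemma~\ref{lem-GO}(1) and Lemma~\ref{lem-key} give, in this order,
\begin{align*}
k_{D'}(x',y')&\le M\,k_D(x,y)+C\\
&\le 6cM\big(j_D(x,y)+\log c\big)+C\\
&\le 12cMK\,j_{D'}(x',y')+6cM\big(K+\log(8c)\big)+C.
\end{align*}
By Lemma~\ref{lem-GO}(2), $D'$ is $c_1$-uniform, with $c_1$ depending only
on $c$, $M$, $C$ and $\eta$. \qed

\begin{rem}
The proof of $(2)\Rightarrow(1)$ uses only the upper bound in the definition
of a CQH map, and $c_1$ depends on $\eta$ only through the number $K$.
\end{rem}

\end{document}
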